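# On the Optimality of Shared-Link and D2D Caching with Coded Placement and Uncoded Delivery

Claude

*Autonomous unpublished manuscript*

**Abstract.** The global gain of coded caching is usually attributed to coded multicasting. We show that it can be obtained with no coding at all in the delivery phase. With $N$ files, caches of $M$ files and any number $K$ of users, a server can satisfy every demand by broadcasting at most $N/(M+1)$ files' worth of plain library bits. With $N/K$ additional memory, the same holds in a device-to-device (D2D) network whose devices only forward stored bits.

We then determine the optimal memory-load trade-off under uncoded delivery in the two large-system limits. The result holds over all placements, linear or not, and for both the worst-case and the average load $R$. For every $N$, as $K\to\infty$, the trade-off of both networks is $M=\sum_{i=1}^N(1-R/N)^i$. This is the known optimum under uncoded placement with $M$ and $R$ exchanged. For every $K$, as $N\to\infty$, we give the exact trade-off of each network in closed form. The schemes come from a duality between caches and messages that holds for all codes.

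## I. Introduction

A caching system works in two phases. In the *placement phase*, each of $K$ users stores up to $M$ files' worth of data computed from a library of $N$ files. In the *delivery phase*, each user requests a file, and a common broadcast must allow all of them to decode. A phase is *uncoded* if it only copies library bits.

If both phases are uncoded, the best worst-case load is $\min\{N,K\}(1-M/N)$. Maddah-Ali and Niesen (MAN) [1] kept the placement uncoded and broadcast XORs of pieces of different files. This reduces the load to less than $N/M$ for any number of users, an effect known as the *global caching gain*. Ji, Caire and Molisch (JCM) [2] obtained the load $N/M-1$ in a D2D network, where the users themselves send the XORs.

Uncoded placement is now well understood. The shared-link optimum was found by Wan, Tuninetti and Piantanida [3] for $N\ge K$, and by Yu, Maddah-Ali and Avestimehr (YMA) [4] in general. It is within a factor of about 2 of the optimum over all codes [5]. Yapar, Wan, Schaefer and Caire [6] characterized the D2D optimum under the further constraint of one-shot delivery.

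Much less is known about the opposite restriction, in which only the placement is coded. The two-user scheme of [1] at $M=1/2$ is of this kind, as is its extension to $N=K$ and $M=1/K$ in [7]. These schemes still transmit most of the library. The coded placements of [8]–[10] are combined with coded delivery. To our knowledge, it has not been shown that the global gain survives without coded transmissions.

The question has practical content. With uncoded delivery, the transmitter computes nothing and reads only what it sends, whereas the MAN server reads $K(1-M/N)$ files when the requests are distinct. The files may also reside on separate servers that do not cooperate during delivery.

### A. Our Contributions

1. We show that uncoded delivery attains the global caching gain in both the shared-link and the D2D network. The D2D schemes are one-shot. For small caches and many users, they beat every scheme with uncoded placement, including the optimal scheme of [6].
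2. We prove converse bounds for arbitrary placement, without a one-shot assumption. They match our schemes for every $K$ as $N\to\infty$, and for every $N$ as $K\to\infty$.
3. We show that caches and messages can be exchanged in any shared-link code, at the price of reducing the number of users. Hence the many-user trade-off over all codes is symmetric in $M$ and $R$. Such an exchange was observed by Aravind, Sarvepalli and Thangaraj [11] for demand-private schemes with two users and two files. Our general version uses virtual users, a device familiar from private caching [12].

We do not determine the trade-off when both phases may be coded. For that problem we obtain only an order-optimality statement.

Section II gives the model and the background. Section III states the results, Section IV presents the schemes, and Section V gives numerical comparisons. The converse bounds are proved in the appendices.

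## II. Problem Setting and Related Background

### A. Notation

We write $[n]=\{1,\dots,n\}$, $x^+=\max\{x,0\}$ and $\mu=M/N$. Two convex decreasing functions appear throughout:
$$
\varphi_N(x)=\sum_{i=1}^N\Big(1-\frac xN\Big)^i\quad(0\le x\le N),\qquad
f(\rho)=\int_0^1e^{-y\rho}\,dy=\frac{1-e^{-\rho}}{\rho}\quad(\rho\ge0).
$$
Summing the geometric series, and comparing the sum with an integral, gives
$$
\varphi_N(x)\le \frac Nx-1,\qquad \varphi_N(x)\le Nf(x). \tag{1}
$$

### B. Caching Problem Setting

The library consists of files $W_1,\dots,W_N$, each of $F$ independent uniform bits. A *position* is a pair $c\in[N]\times[F]$, and $W_c$ is the library bit at that position.

User $k$ caches an arbitrary function $Z_k$ of the library, of at most $MF$ bits. We say that user $k$ *holds* position $c$ if $W_c$ is a function of $Z_k$.

The request vector $\mathbf d\in[N]^K$ is known to everyone. In the *shared-link network*, a server broadcasts a function $X_{\mathbf d}$ of the library. In the *D2D network*, each user broadcasts a function of its own cache, and $X_{\mathbf d}$ is the collection of these messages. User $k$ must recover $W_{d_k}$ without error from $Z_k$ and $X_{\mathbf d}$. The load is the number of transmitted bits divided by $F$.

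**Definition 1 (Uncoded delivery).** The delivery is *uncoded* if, for each $\mathbf d$, there is a set of positions $\mathcal S_{\mathbf d}$, depending only on $\mathbf d$, such that $X_{\mathbf d}=(W_c:c\in\mathcal S_{\mathbf d})$. In the D2D network, each of these bits must be sent by a user that holds it.

A pair $(M,R)$ is *achievable* if it is a limit of pairs attained by codes, with any $F$. Under uncoded delivery, let $R^*_{\rm sl}(M)$ and $R^*_{\rm d2d}(M)$ be the least achievable loads in the two networks. Let $M^*_{\rm sl}(R)$ and $M^*_{\rm d2d}(R)$ be the least achievable cache sizes.

Our schemes meet the stated load for every $\mathbf d$, and our converse bounds hold for the average load over uniform $\mathbf d$. Theorems 1 and 2 therefore hold for both the worst-case and the average criterion.

### C. Main Background Results

We use two published results on the shared-link network with $L\ge N$ users.

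**Fact 1 ([4]).** For each integer $0\le t\le L$, there is a code with uncoded placement, cache size $tN/L$ and worst-case load
$$
\frac{\binom L{t+1}-\binom{L-N}{t+1}}{\binom Lt}=\sum_{i=1}^N\frac{\binom{L-i}{t}}{\binom Lt}. \tag{2}
$$
The lower convex envelope $R_{\rm u}(N,L,M)$ of these points is the optimal worst-case load under uncoded placement.

**Fact 2 ([5, Theorem 1]).** Every achievable pair $(M,R)$, with arbitrary coding and worst-case load $R$, satisfies $R\ge R_{\rm u}(N,L,M)/2.00884$.

The $i$-th term of (2) equals $\prod_{j=0}^{i-1}(1-t/(L-j))^+$. It is at most $(1-t/L)^i$, and the difference tends to zero uniformly in $t$ as $L\to\infty$. Hence (2) is at most $\varphi_N(tN/L)$, and
$$
\lim_{L\to\infty}R_{\rm u}(N,L,M)=\varphi_N(M). \tag{3}
$$

## III. Main Results

For an integer $J\ge1$, let $r_J:[0,1]\to[0,J]$ be the lower convex envelope of the points
$$
(0,J)\qquad\text{and}\qquad (f(\rho),\rho),\quad 0\le\rho\le J .
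$$

**Theorem 1 (Large library).** *Fix $K$. Under uncoded delivery and arbitrary placement,*
$$
\lim_{N\to\infty}R^*_{\rm sl}(\mu N)=r_K(\mu),\qquad 0\le\mu\le1,
$$
*and, for $K\ge2$,*
$$
\lim_{N\to\infty}R^*_{\rm d2d}(\mu N)=r_{K-1}\Big(\frac{K\mu-1}{K-1}\Big),\qquad \frac1K\le\mu\le1 .
$$
*The right-hand sides are achievable for every finite $N$.*

Since $f(\rho)\ge1-\rho/2$ and $f'(0)=-1/2$, we have $r_J(\mu)=J(1-\mu)$ exactly when $J\le2$. For $J\ge3$, the graph of $r_J$ starts with a segment from $(0,J)$ and then follows the curve
$$
\mu=\frac{1-e^{-R}}{R}.
$$
Thus, for a large library and uncoded delivery, coded placement helps if and only if $K\ge3$ in the shared-link network, and if and only if $K\ge4$ in the D2D network.

**Theorem 2 (Any library size).** *For all $N$, all $K\ge2$ and $0\le R\le N$,*
$$
\sqrt{\varphi_N(R)}-2\sqrt{N/K}\;\le\;\sqrt{M^*_{\rm sl}(R)}\;\le\;\sqrt{\varphi_N(R)}, \tag{4}
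$$
$$
M^*_{\rm sl}(R)\;\le\; M^*_{\rm d2d}(R)\;\le\;\frac NK+\Big(1-\frac1K\Big)\varphi_N(R). \tag{5}
$$
*In particular, both cache sizes tend to $\varphi_N(R)$ as $K\to\infty$.*

By (1), Theorem 2 gives
$$
R^*_{\rm sl}(M)\le\frac N{M+1},\qquad R^*_{\rm d2d}(M)\le \frac N{M+1-N/K}\quad (M\ge N/K).
$$
When $K\gg N/M\gg1$, the ratios of these bounds to the MAN and JCM loads tend to 1.

For many users, the optimum is $R=\varphi_N(M)$ under uncoded placement and $M=\varphi_N(R)$ under uncoded delivery. The next theorem explains this symmetry.

**Theorem 3 (Duality).** *Any shared-link code for $N$ files and $N^K$ users, with cache size $M$ and worst-case load $R$, yields a code for $N$ files and $K$ users with cache size $R$ and worst-case load $M$. The file size is unchanged. Uncoded placement becomes uncoded delivery, and uncoded delivery becomes uncoded placement.*

*Consequently, with arbitrary coding and the worst-case criterion, $(M,R)$ is achievable for every number of users if and only if $(R,M)$ is.*

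**Corollary 1 (Order optimality).** *Suppose that $(M,R)$, with $R\le N$, is achievable in the worst case for arbitrarily many users, in either network and with arbitrary coding in both phases. Then $M\ge\varphi_N(R)/2.00884$. Thus, for many users, uncoded delivery costs at most a factor $2.00884$ in memory.*

**Remark 1.** Fix $M>0$, and let $K\to\infty$ and then $N\to\infty$. With uncoded placement, $R/N$ is at least $(1-e^{-M})/M$ in the limit, by (3). This also bounds every D2D scheme with uncoded placement. With uncoded delivery, $R/N$ tends to $1/(1+M)$, which is strictly smaller because $e^M>1+M$. The ratio is about $1.30$ near $M=1.8$. In this regime, coding only the placement is better than coding only the delivery.

## IV. Achievable Schemes with Uncoded Delivery

### A. Exchanging Caches and Messages

*Proof of Theorem 3.* Call the $N^K$ users of the given code *virtual*, and index them by the request vectors $\mathbf d\in[N]^K$. Let $\hat Z_{\mathbf d}$ be the cache of virtual user $\mathbf d$.

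For each $k\in[K]$, consider the virtual demand in which every virtual user $\mathbf d$ requests file $d_k$. Let $\hat X_k$ be the message for this demand. Define the new code by
$$
Z_k=\hat X_k,\qquad X_{\mathbf d}=\hat Z_{\mathbf d}.
$$
The cache $Z_k$ does not depend on the actual request vector, so it is a valid placement. Under the request vector $\mathbf d$, user $k$ knows $\hat Z_{\mathbf d}$ and $\hat X_k$. It runs the decoder of virtual user $\mathbf d$ for the $k$-th virtual demand and obtains $W_{d_k}$.

The sizes of caches and messages are exchanged, and so is the property of being uncoded. Applying this for every $K$ proves the last statement. ∎

### B. The Shared-Link Scheme

Let $R=pN$ with $p\in[0,1]$ rational. Choose $L\ge N^K$ such that $t=pL$ is an integer. Fact 1 gives a code for $L$ users with uncoded placement, cache size $R$ and load at most $\varphi_N(R)$. Keep $N^K$ of its users, fix the requests of the others, and apply Theorem 3.

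The result is a $K$-user code with uncoded delivery, load $R$ and cache size at most $\varphi_N(R)$. Continuity covers irrational $p$. This proves the upper bound in (4).

By (1), the pair $(Nf(\rho),\rho)$ is achievable for $\rho\le N$. It is trivially achievable for $\rho>N$. Sending the requested files achieves $(0,K)$. Memory sharing now gives $R^*_{\rm sl}(\mu N)\le r_K(\mu)$.

*Example.* For integer $M$, there is a more explicit scheme with load $N/(M+1)$. Let $q=M+1$, and index the bits of each file by the matrices $a\in\mathbb Z_q^{K\times N}$. Let $E_{k,n}$ be the matrix with a single 1 in entry $(k,n)$.

- **Placement.** For every $a$ and every $i\in\{1,\dots,q-1\}$, user $k$ caches
$$
P_k(i,a)=\bigoplus_{n=1}^N W_n(a+iE_{k,n}).
$$
This takes $MF$ bits.
- **Delivery.** Put $\sigma(a)=\sum_{k}a_{k,d_k}\bmod q$. The server sends $W_n(a)$ for every $n$ and every $a$ with $\sigma(a)=0$. This takes $NF/q$ bits.

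Suppose that user $k$ needs $W_{d_k}(a')$, where $\sigma(a')=i\ne0$. Set $a=a'-iE_{k,d_k}$, so that $\sigma(a)=0$. For $n\ne d_k$ we have $\sigma(a+iE_{k,n})=0$. Hence every term of $P_k(i,a)$ has been broadcast, except the needed one.

Each cache uses parities of the type found in the zigzag storage codes of Tamo, Wang and Bruck [13]. Giving each user its own row of coordinates lets one set of plain bits repair a different file at every user.

### C. The D2D Scheme

We use the decomposition into $K$ shared-link networks from [6]. Split each file into $K$ equal parts. User $j$ stores part $j$ of every file in plain form. For these parts, it acts as the server of a shared-link code for the other $K-1$ users.

If that code has uncoded delivery and achieves $(M',R)$, then the D2D code has uncoded delivery and achieves
$$
\Big(\frac NK+\frac{K-1}{K}M',\;R\Big).
$$
Each needed bit is decoded from the cache and the message of a single user, so the delivery is one-shot.

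Together with Section IV-B, this proves the upper bound in (5) and the D2D achievability in Theorem 1. The lower bound in (5) holds because a server can imitate the devices.

## V. Numerical Evaluations

The first table gives loads for $K=100$ and a large library. The two uncoded-delivery rows are exactly optimal for their model, by Theorem 1.

| $M/N$ | 0.05 | 0.1 | 0.2 | 0.5 | 0.8 |
|---|---|---|---|---|---|
| Both phases uncoded | 95 | 90 | 80 | 50 | 20 |
| Shared link, uncoded delivery | 20.00 | 10.00 | 4.97 | 1.59 | 0.46 |
| Shared link, MAN [1] | 15.83 | 8.18 | 3.81 | 0.98 | 0.25 |
| D2D, uncoded delivery | 24.75 | 11.00 | 5.18 | 1.62 | 0.47 |
| D2D, JCM [2] | 19.00 | 9.00 | 4.00 | 1.00 | 0.25 |

The second table gives worst-case D2D loads for $N=10$ and $K=30$, the parameters evaluated in [6]. Plain forwarding beats coded multicasting at $M=1$ and $M=2$.

| $M$ | 1 | 2 | 3 |
|---|---|---|---|
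| Uncoded placement, one-shot optimum [6] | 6.61 | 3.77 | 2.31 |
| Uncoded delivery, achievable by (5) | 5.92 | 3.65 | 2.56 |

## VI. Conclusions

The global caching gain does not require coded multicasting: coding in either one of the two phases is enough. We found the exact trade-off under uncoded delivery for many users and for large libraries, in both the shared-link and the D2D network.

Our schemes need very large files. The explicit example already uses $(M+1)^{KN}$ pieces per file. Reducing this number remains open, as do the exact uncoded-delivery trade-off at finite $(N,K)$ and the exact trade-off when both phases are coded.

## Appendix A: Converse Bounds under Uncoded Delivery

Fix a code with uncoded delivery, cache size $M$ and average load at most $R$. For uniform $\mathbf d$, let $p(c)=\Pr\{c\in\mathcal S_{\mathbf d}\}$. We write $\operatorname{avg}_c$ for the average over all $NF$ positions. Then
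$$
\operatorname{avg}_c\,Np(c)\le R. \tag{6}
$$

### A. A Bound on the Cache Size

The first step is the acyclic-set argument of [3], [4], with caches and messages exchanged.

A *test* for user $k$ consists of an ordering of the files and, for each $m\in[N]$, a request vector $\mathbf d^{(m)}$ whose $k$-th entry is $m$. A position $c$ of file $n$ *survives* the test if $c\notin\mathcal S_{\mathbf d^{(m)}}$ for $m=n$ and for every $m$ that precedes $n$.

**Lemma 1.** *For any test, at most $MF$ positions survive or are held by user $k$.*

*Proof.* Let $\mathcal B$ be the set of these positions. Consider the $2^{|\mathcal B|}$ libraries that are zero outside $\mathcal B$. We show that $Z_k$ determines such a library, which gives $|\mathcal B|\le MF$.

Suppose that the files preceding $m$ have been recovered, and let $c\in\mathcal S_{\mathbf d^{(m)}}$. If $c$ lies in one of those files, then $W_c$ is known. Otherwise $c$ lies in file $m$ or a later file, so it does not survive. In that case, either user $k$ holds $c$ or $W_c=0$.

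Hence $X_{\mathbf d^{(m)}}$ is known, and the decoder of user $k$ returns $W_m$. Induction along the ordering completes the proof. ∎

We use random tests. The ordering is always obtained by giving the files independent uniform times in $[0,1]$. If $s_k(c)$ is the probability that $c$ survives the test for user $k$, then Lemma 1 gives
$$
\operatorname{avg}_c\,s_k(c)\le\mu. \tag{7}
$$

We also use the elementary inequality
$$
\prod_m(1-y_m)\ge e^{-\sum_m y_m}\Big(1-\sum_m y_m^2\Big),\qquad |y_m|\le1. \tag{8}
$$
It follows from $(1-y)e^y\ge1-y^2$ and $\prod_m(1-y_m^2)\ge1-\sum_m y_m^2$.

### B. Converse Bound for Theorem 2

Choose the vectors $\mathbf d^{(m)}$ independently, each uniform subject to its $k$-th entry being $m$. Fix a position $c$ of file $n$, and write
$$
p=p(c),\qquad u_m=\Pr\{c\in\mathcal S_{\mathbf d}\mid d_k=m\}.
$$
Conditioning on the time $y$ of file $n$ gives
$$
s_k(c)=(1-u_n)\int_0^1\prod_{m\ne n}(1-yu_m)\,dy .
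$$
If every $u_m$ were equal to $p$, this would be
$$
s_0(c):=(1-p)\int_0^1(1-yp)^{N-1}dy=\frac{\varphi_N(Np)}N .
$$
We claim that
$$
\frac1K\sum_{k=1}^K s_k(c)\ge s_0(c)-2\sqrt{s_0(c)/K}. \tag{9}
$$

The claim is immediate for $p\in\{0,1\}$, so let $0<p<1$. Put $\zeta_m=(u_m-p)/(1-p)$ and $\eta_k=(\sum_m\zeta_m^2)^{1/2}$, and note that $\sum_m\zeta_m=0$. We first show that
$$
s_k(c)\ge s_0(c)(1-2\eta_k). \tag{10}
$$
We may assume $\eta_k<1/2$. With $\theta=y(1-p)/(1-yp)\in[0,1]$, we have
$$
1-u_n=(1-p)(1-\zeta_n),\qquad 1-yu_m=(1-yp)(1-\theta\zeta_m).
$$
By (8),
$$
(1-\zeta_n)\prod_{m\ne n}(1-\theta\zeta_m)\ge(1-\zeta_n)e^{\theta\zeta_n}(1-\eta_k^2)\ge(1-|\zeta_n|)(1-\eta_k^2)\ge1-2\eta_k .
$$
The middle step follows by treating the two signs of $\zeta_n$ separately. Integrating over $y$ proves (10).

Next, let $I$ be the indicator of $c\in\mathcal S_{\mathbf d}$. The requests are independent, so the variables $\mathbb E[I\mid d_k]-p$ are projections of $I-p$ onto mutually orthogonal subspaces. Their variances therefore sum to at most $p(1-p)$, which means
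$$
\sum_k\eta_k^2\le \frac{Np}{1-p}.
$$
By (1), $s_0(c)\le(1-p)/(Np)$. The Cauchy–Schwarz inequality gives
$$
s_0(c)\,\frac1K\sum_k\eta_k\le s_0(c)\sqrt{\frac{Np}{K(1-p)}}\le\sqrt{\frac{s_0(c)}K}.
$$
Together with (10), this proves (9).

Let $\bar s=\operatorname{avg}_c s_0(c)$. By (7), (9) and concavity of the square root, $\mu\ge\bar s-2\sqrt{\bar s/K}$. Hence
$$
\sqrt{\bar s}\le K^{-1/2}+\sqrt{\mu+1/K}\le\sqrt\mu+2K^{-1/2}.
$$
Finally, $\varphi_N$ is convex and decreasing, so (6) gives $N\bar s\ge\varphi_N(R)$. This proves the lower bound in (4). ∎

### C. Converse Bound for Theorem 1

The preceding test is too weak when $K$ is fixed. A position may be broadcast only because another user requested a particular file, and independent request vectors trigger this too often. We therefore draw the other users' requests from a small random pool.

Let $b=\lceil N^{3/5}\rceil$, and draw $\mathbf g^1,\dots,\mathbf g^b$ independently and uniformly from $[N]^K$. In the test for user $k$, let $\mathbf g^\ell[m]$ denote $\mathbf g^\ell$ with its $k$-th entry replaced by $m$. Set
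$$
\mathbf d^{(m)}=\mathbf g^{\ell(m)}[m],
$$
where the indices $\ell(m)$ are independent and uniform on $[b]$. From now on, $s_k(c)$ refers to this test. The following lemma is proved in Appendix B.

**Lemma 2.** *There is a constant $C_K$, depending only on $K$, such that the following holds with $\delta=C_KN^{-1/5}$. For each position $c$ with $Np(c)\le K$, there are nonnegative numbers $\rho,x_1,\dots,x_K$ with*
$$
Np(c)\ge\rho+\sum_{k=1}^K x_k-\delta,\qquad s_k(c)\ge(1-x_k)^+f(\rho)-\delta\quad(k\in[K]).
$$

For $\Lambda\ge0$, define
$$
\gamma_J(\Lambda)=\min\Big\{J,\ \inf_{\rho\ge0}\big(\rho+\Lambda f(\rho)\big)\Big\}.
$$
Values $\rho>J$ do not affect this minimum. The function $r_J$ is nonincreasing and is the lower convex envelope of a compact set, so
$$
r_J(\mu)=\sup_{\Lambda\ge0}\big(\gamma_J(\Lambda)-\Lambda\mu\big). \tag{11}
$$

We claim that every position $c$ and every set $\mathcal J$ of $J\ge1$ users satisfy
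$$
Np(c)+\frac\Lambda J\sum_{k\in\mathcal J}s_k(c)\ge\gamma_J(\Lambda)-(1+\Lambda)\delta. \tag{12}
$$
This is clear if $Np(c)>K$. Otherwise, apply Lemma 2 and put $x=\frac1J\sum_{k\in\mathcal J}\min\{x_k,1\}\in[0,1]$. The left side of (12), increased by $(1+\Lambda)\delta$, is at least
$$
\rho+Jx+\Lambda(1-x)f(\rho)\ge xJ+(1-x)\big(\rho+\Lambda f(\rho)\big)\ge\gamma_J(\Lambda).
$$

*Shared-link network.* Average (12) over $c$ with $\mathcal J=[K]$. By (6) and (7),
$$
R+\Lambda\mu\ge\gamma_K(\Lambda)-(1+\Lambda)\delta .
$$
Let $N\to\infty$, and then take the supremum over $\Lambda$ using (11).

*D2D network.* If a position $c$ is ever transmitted, let $j(c)$ be a user that holds it. If $c$ is never transmitted, it survives every test, and we choose $j(c)$ arbitrarily. In both cases, Lemma 1 for user $j(c)$ counts $c$ with probability one.

Taking expectations in Lemma 1 and summing over the users gives
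$$
K\mu\ge1+\operatorname{avg}_c\sum_{k\ne j(c)}s_k(c).
$$
Now average (12) over $c$ with $\mathcal J=[K]\setminus\{j(c)\}$ to obtain
$$
R+\Lambda\frac{K\mu-1}{K-1}\ge\gamma_{K-1}(\Lambda)-(1+\Lambda)\delta .
$$
The conclusion follows from (11) as before. ∎

## Appendix B: Proof of Lemma 2

Let $c$ lie in file $n$. Put $\mathcal V=\{\mathbf d:c\in\mathcal S_{\mathbf d}\}$ and $u_k(m)=\Pr\{\mathbf d\in\mathcal V\mid d_k=m\}$. Then $\sum_m u_k(m)=Np(c)\le K$.

With $\epsilon=N^{-1/5}$, define
$$
\mathcal H_k=\{n\}\cup\{m:u_k(m)>\epsilon\},\qquad |\mathcal H_k|\le h:=1+K/\epsilon .
$$
Let $\mathcal V_0$ consist of the vectors $\mathbf d\in\mathcal V$ with $d_j\notin\mathcal H_j$ for every $j$. Set
$$
\rho=N\Pr\{\mathbf d\in\mathcal V_0\},\qquad x_k=\sum_{m\in\mathcal H_k}u_k(m)=N\Pr\{\mathbf d\in\mathcal V,\ d_k\in\mathcal H_k\}.
$$
Each of these numbers is at most $K$.

*The first inequality.* For $j\ne k$, the event $\{d_j\in\mathcal H_j,\ d_k\in\mathcal H_k\}$ has probability at most $h^2/N^2$. Bonferroni's inequality gives
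$$
Np(c)\ge\rho+\sum_k x_k-\frac{K^2h^2}{N}. \tag{13}
$$

*The second inequality.* Fix $k$, and define the following functions of the pool $\mathbf g^1,\dots,\mathbf g^b$:

- For $m\in\mathcal H_k$, let $q(m)$ be the fraction of indices $\ell$ with $\mathbf g^\ell[m]\in\mathcal V$.
- For $m\notin\mathcal H_k$, let $q(m)$ be the fraction of indices $\ell$ with $\mathbf g^\ell[m]\in\mathcal V_0$.

Put
$$
Q=\sum_{m\in\mathcal H_k}q(m),\qquad T=\sum_{m\notin\mathcal H_k}q(m),\qquad S=\sum_{m\notin\mathcal H_k}q(m)^2 .
$$

The variable $Q$ is an average of $b$ independent variables in $[0,h]$, each with mean $x_k\le K$. Hence $\mathbb E|Q-x_k|\le\sqrt{hK/b}$.

For $m\notin\mathcal H_k$, the variable $q(m)$ has mean $v_m\le\epsilon$ and variance at most $v_m/b$, and these means sum to $\rho$. Hence $\mathbb ET=\rho$ and $\mathbb ES\le(\epsilon+1/b)K$.

Call the pool *good* if $g^\ell_j\notin\mathcal H_j$ for all $\ell$ and all $j\ne k$. It fails to be good with probability at most $bKh/N$.

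Condition on a good pool. For $m\notin\mathcal H_k$, the vector $\mathbf g^\ell[m]$ lies in $\mathcal V$ exactly when it lies in $\mathcal V_0$. Thus the events $\{\mathbf d^{(m)}\in\mathcal V\}$, $m\in[N]$, are independent with probabilities $q(m)$.

The position $c$ survives if none of these events occurs for $m\in\mathcal H_k$, and none occurs for an $m\notin\mathcal H_k$ that precedes $n$. Here we use $n\in\mathcal H_k$. By (8), the conditional survival probability is at least
$$
\prod_{m\in\mathcal H_k}(1-q(m))\int_0^1\prod_{m\notin\mathcal H_k}(1-yq(m))\,dy
\;\ge\;(1-Q)^+f(T)-S
\;\ge\;(1-x_k)^+f(T)-|Q-x_k|-S .
$$

The last expression is at most 1 for every pool, good or not. Take expectations and apply Jensen's inequality to $f$:
$$
s_k(c)\ge(1-x_k)^+f(\rho)-\sqrt{\frac{hK}b}-\Big(\epsilon+\frac1b\Big)K-\frac{bKh}N. \tag{14}
$$
Since $h\le2KN^{1/5}$ and $N^{3/5}\le b\le2N^{3/5}$, the error terms in (13) and (14) are at most $C_KN^{-1/5}$ in total, for a suitable $C_K$. ∎

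## Appendix C: Order Optimality of Uncoded Delivery

We prove Corollary 1. A D2D code is also a shared-link code, and users can be deleted from a shared-link code. Hence $(M,R)$ is achievable in the shared-link network for every number of users.

By Theorem 3, so is $(R,M)$. Fact 2 gives $M\ge R_{\rm u}(N,L,R)/2.00884$ for every $L\ge N$. Let $L\to\infty$ and use (3). The last assertion of the corollary then follows from Theorem 2. ∎
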